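# Wilson lines and Bloch state tomography at weak force

Claude

*Autonomous unpublished manuscript*

**Abstract.** The geometry of a group of Bloch bands is encoded in its Wilson lines. Existing force protocols realize them only if the bands are nearly degenerate, so that the force can be strong compared with their width yet weak compared with the gap to other bands. We show that this separation of scales is unnecessary. A weak force, modulated at the interband frequencies and computed from the band energies alone, makes the evolution converge to the Wilson line of any number of dispersive bands, up to known phases. The error falls as $1/T$ with the duration $T$, and as $(\log T)/T$ on paths through Dirac points or other simple resonances. We prove that $1/T$ is the best worst-case rate, and that a constant force leaves a worst-case error that does not vanish at any duration. Band populations then determine the Wilson line up to an overall phase, also when it is path dependent and non-Abelian.

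---

Many properties of a crystal are set by the way its Bloch states vary across the Brillouin zone. For an isolated band, this variation is summarized by the Berry phase. For a group of bands, the corresponding object is a unitary matrix, the Wilson line [1]. The eigenvalues of lines that wind once around the zone, known as Wilson-Zak loops, give the $\mathbb Z_2$ invariant of topological insulators and invariants protected by crystal symmetries [2,3].

Li *et al.* [4] made Wilson lines observable by accelerating ultracold atoms through the two lowest bands of a honeycomb lattice. Their method needs a constant force $F$ with $\varepsilon\ll F\ell\ll\Delta$, where $\varepsilon$ is the width of the two bands, $\Delta$ the gap to the next ones, and $\ell$ the bond length. In a given lattice this window is finite, which limits the accuracy. With $\Delta\approx5\varepsilon$, a population that should have returned to unity reached 90%, a deficit attributed to higher bands. Later work likewise relies on bands that are degenerate or nearly so [5–8], or on degeneracies engineered by periodic driving [9]. Other methods reconstruct Bloch states or connections point by point [10–13], from which Wilson lines can be computed afterwards. To our knowledge, no force protocol has been shown to converge to the Wilson line of a fixed group of dispersive bands.

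Here we give such a protocol and prove its convergence with all higher bands retained. Its ingredients have precedents. Resonant shaking couples two bands through their interband Berry connection [13], and weak resonant and chirped pulses are established in quantum control [14,15]. Oscillations of a control parameter have been used to cancel non-adiabatic transitions [16,17]. We use them for the opposite purpose: to restore, with exactly the right weight, the transitions that the dispersion suppresses. The mechanism resembles quasi-phase-matching in nonlinear optics [18].

Consider a path $\mathbf q(s)$, $0\le s\le1$, and a group of $N$ bands that does not touch the others along it. We call this group the multiplet and set $\hbar=1$. In terms of its cell-periodic states $|u_n\rangle$, the Wilson line is

$$
W=\mathcal P\exp\Big[i\int_0^1 A\,ds\Big],\qquad A_{mn}=i\langle u_m|\partial_s u_n\rangle .\tag{1}
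$$

The force $\mathbf F=\mathbf q'(s)\,\dot s$ moves the atoms along the path according to a waveform $s(t)$. Let $E_a(s)$ be the energies of the multiplet, and let $\mathcal N$ be the set of distinct functions $E_a-E_b$, including zero. We choose

$$
\dot s=v\sum_{\nu\in\mathcal N}e^{i\varphi_\nu(t)},\qquad \varphi_\nu(t)=\int_0^t\nu(s(t'))\,dt' ,\tag{2}
$$

and stop at the first time $T$ at which $s=1$. The sum is real, and $v$ is a small mean speed. For two bands and a straight path, Eq. 2 is the chirped force

$$
F(t)=F_0\Big[1+2\cos\int_0^t(E_2-E_1)\,dt'\Big].\tag{3}
$$

To see why this works, note that in the interaction picture each element $A_{ab}$ is multiplied by $\dot s$ and by a rotating dynamical phase. A weak constant force therefore averages the off-diagonal elements to zero. Equation 2 contains exactly one term that undoes each of these rotations, and all terms have the weight $v$. The average generator is thus the full matrix $vA$.

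The averaging needs care at *resonances*, the isolated points where a band energy meets one of the combinations $E_a+E_b-E_c$. Band touchings within the multiplet are examples. Let $r$ be the highest order to which such an energy difference vanishes on the path, with $r=0$ if there is no resonance. Near a resonance we slow down, as in local adiabatic schedules [19], and briefly switch off the modulation (Sec. SI B). This also uses only band energies.

Our main result holds for analytic paths and Bloch Hamiltonians under one spectral condition:

> **(C)** No band outside the multiplet equals a combination $E_a+E_b-E_c$ along the *entire* path.

Then, for all sufficiently small $v$, the exact evolution $U$ of states starting in the multiplet obeys

$$
\|U-DW\|\le Cv,\qquad \max_t|\mathbf F|\le Cv,\qquad
T\le C\times\begin{cases}v^{-1},&r=0,\\ v^{-1}\log v^{-1},&r=1,\\ v^{-r},&r\ge2,\end{cases}\tag{4}
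$$

with $C$ independent of $v$ (Sec. SI C). The norm is the operator norm, so Eq. 4 also bounds the leakage to all other bands. The matrix $D$ is diagonal and contains the known phases $\exp(-i\int_0^T E_a\,dt)$. It does not affect populations, and for two bands that are split at the end point a short hold makes it a multiple of the identity.

Equation 4 allows any number of bands and any ratio $\varepsilon/\Delta$, and the multiplet need not span the same space at all quasimomenta. Condition (C) holds as soon as the width is below the gap at a single point of the path, and it cannot be omitted (Sec. SI D). For two bands, $r=0$ whenever their splitting is nonzero and smaller than the gap. This covers the path from $\Gamma$ to $\Gamma+\mathbf G$ in the lattice of Ref. [4]. A path through a Dirac point of that lattice has $r=1$.

The rate $1/T$ cannot be improved in the worst case. Consider all lattices whose two lowest bands have energies $0$ and $\varepsilon$, with a gap of at least $\Delta>\varepsilon$ above them. Any protocol of duration $T$, whatever its force amplitude, has a worst-case error over these lattices of

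$$
\delta\ \ge\ \frac1{32}\min\Big\{1,\ \frac1{T(\varepsilon+\Delta)}\Big\}\tag{5}
$$

(Sec. SI E). Equation 3 attains this order on the family of lattices that enforces the bound. A constant force does qualitatively worse: for every duration,

$$
\delta\ \ge\ \frac1{32}\sqrt{\frac{\varepsilon}{\varepsilon+\Delta}}\tag{6}
$$

(Sec. SI F). The compromise between dispersion and higher bands met in Ref. [4] is therefore intrinsic to constant forces, and the modulation removes it.

Equation 4 also extends the tomography of Ref. [4] to $N$ bands. One prepares a superposition of all bands with an auxiliary Wilson line, holds for a time $t_1$, applies $W$, holds for a time $t_2$, and reads out with a reversed auxiliary line. Under non-degeneracy conditions stated in Sec. SII A, the final population of the lowest band determines the whole matrix $W$ up to an overall phase. For open lines, this expresses the eigenstates at any quasimomentum in a parallel-transported basis. For Wilson-Zak loops, it gives the differences of the eigenphases. These are the input to the $\mathbb Z_2$ criterion for two bands [2], and the loops through Kramers points are covered by the case $r\ge1$. As in Ref. [4], the overall phase requires a separate interferometer.

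The price of the method is a longer coherence time and a knowledge of the dispersion, which the Ramsey sequence of Ref. [4] provides. For two bands without resonances, an energy uncertainty $\delta E$ adds at most $T\delta E$ to the error (Sec. SII B). Our results are analytical and concern non-interacting particles, and we have not evaluated the constant $C$ for a particular apparatus. Since the only control is lattice acceleration, the protocol is a candidate for spin-orbit-coupled and other topological lattices whose bands are too wide for a strong-force window to exist.

---

# Supporting Material

Section SI A states the assumptions. We construct the force and bound its duration in SI B, and complete the proof of Eq. 4 in SI C. Section SI D shows that condition (C) is needed, and SI E and SI F prove Eqs. 5 and 6. Section SII treats the reconstruction of $W$ and calibration errors.

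## SI. Theoretical background

### A. Dynamics under a time-dependent force

Writing the wavefunction as $e^{i\mathbf q(s(t))\cdot\hat{\mathbf r}}\psi(t)$, with $\psi$ cell periodic, turns the Schrödinger equation with the potential $-\mathbf F\cdot\hat{\mathbf r}$ into

$$
i\partial_t\psi=H(s(t))\,\psi ,\tag{S.1}
$$

where $H(s)$ is the Bloch Hamiltonian at $\mathbf q(s)$. We assume that, on an open interval containing $[0,1]$, the path is analytic and $H(s)$ is an analytic family of self-adjoint operators with a common domain, bounded below and with compact resolvent. This includes finite-range tight-binding models and continuum lattices $(\mathbf p+\mathbf q)^2/2m+V$ with bounded, possibly spin-dependent $V$.

We use two standard facts about such families.

1. The eigenvalues and a complete orthonormal set of eigenvectors can be chosen analytic in $s$, also through crossings (Rellich's theorem; [S1], Theorem VII.3.9). "Bands" refers to these analytic branches.
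2. For smooth $s(t)$, Eq. S.1 has a unitary propagator that preserves the domain ([S2], Theorem X.70).

Let $E_a(s)$ be the *distinct* energy functions of the multiplet, $P_a(s)$ their analytic eigenprojectors, and $P=\sum_aP_a$. Bands that are degenerate along the whole path share one label. Primes denote $\partial_s$.

The Wilson line up to the point $s$ is Kato's parallel transport [S3], defined by $W'=[P',P]W$ and $W(0)=P(0)$. It satisfies

$$
PW=W,\qquad PW'=0 .\tag{S.2}
$$

In a basis of eigenstates, the second relation reads $W'=iAW$, which is Eq. 1.

Define the finite set of functions

$$
\mathcal M=\{E_a-\nu:\ \nu\in\mathcal N\}.
$$

These are the combinations $E_a+E_b-E_c$, and they include the $E_a$. A *detuning* is a function $\lambda-\mu$, with $\lambda$ any band and $\mu\in\mathcal M$, that is not identically zero. Let $R$ be the set of zeros of detunings in $[0,1]$, and $r$ their highest order.

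Near any point, only finitely many bands enter a bounded energy window. By compactness and analyticity, $R$ and $r$ are therefore finite. We fix a closed interval $I$ that contains $[0,1]$ in its interior, has no further zeros of detunings, and on which the multiplet stays isolated.

### B. Construction of the force

#### i. The waveform

Let $d(s)$ be the distance from $s$ to $R$. Fix a function $\rho$ that is smooth and positive on $I\setminus R$ and equals $d^{\,r}$ near $R$. Fix also a smooth function $\chi_0$ with values in $[0,1]$ that vanishes on $[0,1]$ and equals one on $[2,\infty)$. Put

$$
\eta=\Lambda v,\qquad \chi=\chi_0(d/\eta),\qquad g=v\chi\rho,\qquad u=g+v(1-\chi)\eta^r ,
$$

where the constant $\Lambda\ge1$ is chosen below. We then take $v$ small, so that in particular $\eta\le1$. The waveform solves

$$
\dot s=u(s)+g(s)\sum_{\nu\in\mathcal N\setminus\{0\}}e^{i\varphi_\nu},\qquad \dot\varphi_\nu=\nu(s),\tag{S.3}
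$$

with $s(0)=\varphi_\nu(0)=0$. If $R$ is empty we take $\rho=\chi=1$, and Eq. S.3 is Eq. 2. Indicator functions involving $d$ are then zero, and powers with exponent $r=0$ are one.

Below, $C$ and $c$ are positive constants independent of $v$, and also of $\Lambda$ until it has been fixed. The definitions give

$$
c\,v\max(d,\eta)^r\le u\le Cv,\qquad |\dot s|\le|\mathcal N|\,u .\tag{S.4}
$$

This proves the bound on the force in Eq. 4.

Let $f$ be a scalar or operator-valued function that is analytic on $I$ except for poles of order at most $r$ at $R$. Then $\rho f$ and $(\rho f)'$ are bounded on $I\setminus R$. Since $|\chi'|\le C/\eta$,

$$
\|gf\|\le Cv,\qquad \|(gf)'\|\le Cv\,\big(1+\eta^{-1}\mathbb 1_{d\le2\eta}\big).\tag{S.5}
$$

This applies to $f=1/\nu$, because every nonzero $\nu\in\mathcal N$ is a detuning.

#### ii. Motion along the path

The atoms move back and forth, so we introduce the real averaged coordinate

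$$
\sigma=s-\sum_{\nu\ne0}\frac{g}{i\nu}\,e^{i\varphi_\nu}.
$$

It satisfies $\sigma(0)=0$, and Eq. S.3 gives

$$
\dot\sigma=u+i\dot s\sum_{\nu\neq0}(g/\nu)'\,e^{i\varphi_\nu}.
$$

By Eqs. S.4 and S.5, $|s-\sigma|\le C\eta/\Lambda$ and $|\dot\sigma-u|\le Cu/\Lambda$. These constants involve only band energies. We fix $\Lambda$ so large that

$$
|s-\sigma|\le\eta,\qquad \dot\sigma\ge u/2 .\tag{S.6}
$$

Thus $\sigma$ increases at a rate bounded away from zero, and $s\ge-\eta$. The trajectory stays in $I$ until it first reaches $s=1$ at a finite time $T$, and $\sigma(T)\le1+\eta$.

We can now use $\sigma$ as an integration variable. Since $d(s)\le2\eta$ implies $d(\sigma)\le3\eta$,

$$
\int_0^Tu\,dt\le4,\qquad \int_0^Tu\,\mathbb 1_{d(s)\le2\eta}\,dt\le12|R|\,\eta .\tag{S.7}
$$

Moreover, $\max(d(\sigma),\eta)\le2\max(d(s),\eta)$. Equations S.4 and S.6 then give

$$
T\le\frac Cv\int_0^{1+\eta}\frac{d\sigma}{\max(d(\sigma),\eta)^r}.
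$$

The integral is $O(1)$ for $r=0$, $O(\log\eta^{-1})$ for $r=1$, and $O(\eta^{1-r})$ for $r\ge2$. This proves the bound on $T$ in Eq. 4.

### C. Convergence to the Wilson line

As in proofs of the adiabatic theorem [S3], we correct the desired evolution by a small term built from resolvents. Let $\mathcal L=i\partial_t-H(s(t))$. For $\mu\in\mathcal M$ write $\theta_\mu=\int_0^t\mu(s(t'))\,dt'$, and abbreviate $\theta_{E_a}$ as $\theta_a$. The desired evolution is

$$
\Psi(t)=\sum_ae^{-i\theta_a}P_a(s)\,W(s).
$$

It satisfies $\Psi(0)=P(0)$ and $\Psi(T)=DW(1)$, with $D=\sum_ae^{-i\theta_a(T)}P_a(1)$. Because $HP_a=E_aP_a$,

$$
\mathcal L\Psi=i\dot s\sum_ae^{-i\theta_a}(P_aW)' .
$$

Insert $\dot s=(u-g)+g\sum_{\nu\in\mathcal N}e^{i\varphi_\nu}$ and use $\theta_a-\varphi_\nu=\theta_{E_a-\nu}$. Collecting equal phases gives

$$
\mathcal L\Psi=i(u-g)\sum_ae^{-i\theta_a}(P_aW)'+ig\sum_{\mu\in\mathcal M}e^{-i\theta_\mu}X_\mu ,\tag{S.8}
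$$

where

$$
X_\mu=\sum_{a:\ E_a-\mu\in\mathcal N}(P_aW)' .
$$

The essential step is to solve $(H-\mu)Y_\mu=X_\mu$. There are two cases.

*If $\mu=E_b$ for some $b$*, every $a$ occurs exactly once in $X_\mu$. By Eq. S.2,

$$
X_{E_b}=(PW)'=W',\qquad PX_{E_b}=0 .\tag{S.9}
$$

The part that would accumulate in time thus vanishes by the parallel-transport condition. On the range of $1-P$, the operator $H-E_b$ has a bounded analytic inverse, which defines $Y_{E_b}$.

*If $\mu$ is not one of the $E_b$*, condition (C) ensures that no band equals $\mu$ identically, and we put $Y_\mu=(H-\mu)^{-1}X_\mu$. Locally, this resolvent is a finite sum of analytic projectors divided by detunings, plus an analytic remainder. Its only singularities are therefore poles of order at most $r$ at $R$.

In both cases Eq. S.5 applies to $Y_\mu$, and $gY_\mu$ is smooth with range in the domain of $H$. Define

$$
\Phi=\Psi+i\sum_\mu e^{-i\theta_\mu}\,gY_\mu .
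$$

Since

$$
\mathcal L\big(ie^{-i\theta_\mu}gY_\mu\big)=-ig\,e^{-i\theta_\mu}X_\mu-\dot s\,e^{-i\theta_\mu}(gY_\mu)',
$$

the last sum in Eq. S.8 cancels, leaving

$$
\mathcal L\Phi=i(u-g)\sum_ae^{-i\theta_a}(P_aW)'-\dot s\sum_\mu e^{-i\theta_\mu}(gY_\mu)' .\tag{S.10}
$$

We have $0\le u-g\le u\,\mathbb 1_{d\le2\eta}$. Together with Eqs. S.4 and S.5, this yields

$$
\|\mathcal L\Phi\|\le Cu\,\big(v+\mathbb 1_{d\le2\eta}\big),\qquad \|\Phi-\Psi\|\le Cv .
$$

The exact propagator $U(T,t)$ is unitary, so Duhamel's formula and Eq. S.7 give

$$
\|U(T,0)\Phi(0)-\Phi(T)\|\le\int_0^T\|\mathcal L\Phi\|\,dt\le C(v+\eta)\le Cv .
$$

Replacing $\Phi$ by $\Psi$ at both ends costs another $Cv$. With $U=U(T,0)P(0)$, this completes the proof of Eq. 4.

For $r=0$, the same steps give the explicit bound

$$
\|U-DW\|\le v\sum_{\mu\in\mathcal M}\Big(2\max_I\|Y_\mu\|+4|\mathcal N|\max_I\|Y_\mu'\|\Big).\tag{S.11}
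$$

### D. Necessity of a spectral condition

Take the two lowest levels of the displaced oscillator

$$
H(s)=\omega\,(a^\dagger-\pi s/2)(a-\pi s/2).
$$

All assumptions hold except (C), since $E_3=2E_2-E_1$. In the basis of displaced number states, $\langle u_2|u_1'\rangle=\pi/2$, and the diagonal connections vanish. The Wilson line therefore maps $u_1(0)$ to $\pm u_2(1)$.

Every waveform, however, maps the ground state to a coherent state. The overlap of that state with $u_2(1)$ has modulus $|z|e^{-|z|^2/2}\le e^{-1/2}$, where $z$ is its relative displacement. No waveform can reduce the error below $1-e^{-1/2}$.

### E. Lower bound for arbitrary forces

Put $\Omega_0=\varepsilon+\Delta$. A protocol consists of an absolutely continuous $s(t)$ with $s(0)=0$ and $s(T)=1$, together with a diagonal unitary matrix $D$. Both may depend on $\varepsilon$ and $\Delta$ but not otherwise on the lattice. Its worst-case error $\delta$ is the supremum of

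$$
\min_\phi\|U-e^{i\phi}DW\|
$$

over all lattices whose two lowest bands have energies $0$ and $\varepsilon$ and whose other bands lie at or above $\Omega_0$.

#### i. A family of dimer lattices

For $\Omega\ge\Omega_0$, take three bands with energies $0,\varepsilon,\Omega$ and eigenvectors

$$
u_1=\cos\tfrac{\pi s}2\,e_1+\sin\tfrac{\pi s}2\,e_3,\qquad u_2=e_2,\qquad u_3=-\sin\tfrac{\pi s}2\,e_1+\cos\tfrac{\pi s}2\,e_3 .
$$

Bands 1 and 3 are the bonding and antibonding bands of a chain of isolated dimers of length $\ell$, at $q=\pi s/\ell$. Band 2 belongs to an uncoupled site and acquires the phase $e^{-i\varepsilon T}$. The Wilson line of bands 1 and 2 is the identity matrix.

The amplitudes in bands 1 and 3 obey

$$
\dot c_1=\tfrac\pi2\dot s\,c_3,\qquad \dot c_3=-i\Omega c_3-\tfrac\pi2\dot s\,c_1 .\tag{S.12}
$$

Let $\alpha(\Omega)=c_1(T)$ for $c_1(0)=1$ and $c_3(0)=0$, now regarded as a function of complex $\Omega$. It has four properties.

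(a) It is entire, and $|\alpha|\le1$ for $\operatorname{Im}\Omega\le0$. Indeed, $\partial_t(|c_1|^2+|c_3|^2)=2\operatorname{Im}\Omega\,|c_3|^2$.

(b) For real $\Omega$, complex conjugation of Eq. S.12 gives $\alpha(-\Omega)=\overline{\alpha(\Omega)}$.

(c) At $\Omega=0$ the evolution is a rotation by $\pi/2$, so $\alpha(0)=0$. For real $\Omega$, Duhamel's formula gives $|d\alpha/d\Omega|\le T$.

(d) $\alpha\to1$ as $\Omega\to+\infty$.

To prove (d), let $L=\int_0^T|\dot s|\,dt$ and $k(\Omega)=\max_t|\int_0^te^{i\Omega t'}\dot s\,dt'|$. Integrating $c_3=-\frac\pi2\int_0^te^{-i\Omega(t-t')}\dot s\,c_1\,dt'$ by parts gives

$$
|c_3|\le\tfrac\pi2\big(1+\tfrac\pi2L\big)k,\qquad |\alpha-1|\le\tfrac\pi2L\max_t|c_3| .\tag{S.13}
$$

The Riemann-Lebesgue lemma gives $k\to0$, which proves (d).

Comparing the two diagonal elements of $U$ with those of $e^{i\phi}D$ shows that $|\alpha(\Omega)-\zeta|\le2\delta$ for all $\Omega\ge\Omega_0$. Here $\zeta=e^{-i\varepsilon T}D_{11}/D_{22}$ does not depend on $\Omega$. By (d), $|1-\zeta|\le2\delta$. With (b), the function $f=1-\alpha$ therefore obeys

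$$
|f(x)|\le4\delta\qquad\text{for real }|x|\ge\Omega_0 .\tag{S.14}
$$

By (a) and (c), it also obeys

$$
\operatorname{Re}f(x)\ge\max(0,\,1-T|x|)\qquad\text{for all real }x.\tag{S.15}
$$

#### ii. A sum rule

We relate Eqs. S.14 and S.15 by a sum rule of the kind used for passive linear systems [S4]. Let

$$
h(z)=\big(\Omega_0+w\big)^{-2},\qquad w=\sqrt{\Omega_0^2-z^2},\quad \operatorname{Re}w\ge0 .
$$

This function is analytic in the lower half-plane and continuous up to the real axis. Since $|\Omega_0+w|^2\ge\Omega_0^2+|w|^2\ge|z|^2$, we have $|h|\le|z|^{-2}$. On $[-\Omega_0,\Omega_0]$, $h$ is real and at least $1/(4\Omega_0^2)$.

By (a), $f$ is bounded in the lower half-plane, so Cauchy's theorem gives $\int_{\mathbb R}fh\,dx=0$. Taking real parts and using Eqs. S.14 and S.15,

$$
\frac{\min(\Omega_0,1/T)}{4\Omega_0^2}\ \le\ \int_{|x|\le\Omega_0}h\operatorname{Re}f\,dx\ \le\ \int_{|x|>\Omega_0}|fh|\,dx\ \le\ \frac{8\delta}{\Omega_0}.
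$$

This is Eq. 5.

#### iii. Sharpness

For these lattices, Eq. 2 reads $\dot s=v(1+2\cos\varepsilon t)$. Then $k\le6v/\Delta$ for all $\Omega\ge\Omega_0$. For $v\le\varepsilon$, we also have $vT\le3$ and $L\le9$. Equation S.13 bounds the error by a numerical constant times $1/(T\Delta)$, uniformly in $\Omega$. Since $\Delta>\Omega_0/2$, this matches Eq. 5.

Knowing the entire spectrum does not help in the worst case. Give the lattice flat bands at $\Omega_0+j\kappa$, $j=0,1,\dots$, any one of which may be the dimer partner of band 1. All these lattices have the same spectrum. By (c), Eq. S.14 then holds with $4\delta+T\kappa/2$ in place of $4\delta$. This lowers the bound in Eq. 5 by $T\kappa/8$, which is arbitrarily small for a fine enough grid.

### F. Lower bound for a constant force

Consider also the lattice in which bands 1 and 2 form the dimer, with splitting $\varepsilon$, and band 3 is uncoupled. Its Wilson line is a rotation by $\pi/2$, so $W_{11}=0$ and the error is at least $|U_{11}|$. For $\dot s=1/T$, Rabi's formula gives

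$$
|U_{11}|^2=1-\frac{\pi^2}{\pi^2+\varepsilon^2T^2}\sin^2\frac{\sqrt{\pi^2+\varepsilon^2T^2}}2\ \ge\ \frac{\varepsilon^2T^2}{\pi^2+\varepsilon^2T^2}.
$$

Put $y=\sqrt{\varepsilon/\Omega_0}<1$. If $\varepsilon T\ge y$, this lattice gives $\delta\ge y/\sqrt{\pi^2+1}>y/4$. If $\varepsilon T<y$, then $1/(T\Omega_0)>y$, and Eq. 5 gives $\delta\ge y/32$. This proves Eq. 6.

## SII. Measurement methods

### A. Reconstruction of Wilson lines from populations

Let the multiplet consist of the lowest $N$ bands. We assume the following at each end of the path.

1. The bands are non-degenerate, and the differences $E_m-E_n$ with $m\ne n$ are all distinct.
2. There is an auxiliary Wilson line, satisfying (C), that takes a non-degenerate lowest-band state to a superposition in which all $N$ amplitudes are nonzero.

Call these amplitudes $b_n$ at the initial point and $\tilde b_m$ at the final point. Band mapping measures their moduli, and we fix the phases of the Bloch states by taking them positive. For a loop, we use the same auxiliary line at both ends, so that the two bases agree.

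Reversing a path replaces its Wilson line by the adjoint. By Eq. 4, the sequence described in the main text therefore leaves the lowest-band population

$$
p(t_1,t_2)=|G(x,y)|^2+O(v),\qquad G=\sum_{m,n}y_mM_{mn}x_n,\qquad M_{mn}=\tilde b_mW_{mn}b_n .\tag{S.16}
$$

Here $x_n=e^{-iE_n(0)t_1}$ and $y_m=e^{-iE_m(1)t_2}$, each multiplied by a known phase from the matrices $D$.

By assumption 1, the different monomials in $|G|^2$ are linearly independent functions of $(t_1,t_2)$. Finitely many hold times therefore determine the Laurent polynomial $GG^*$, where $G^*=\sum\overline{M_{mn}}\,y_m^{-1}x_n^{-1}$. It remains to recover $M$.

*For $N\ge3$* we use a factorization argument familiar from phase retrieval [S5]. A nontrivial factorization of the bilinear form $G$ would be a product of a linear form in $x$ and a linear form in $y$. Then $M$ would have rank one, whereas it is invertible. Hence $G$ and $G^*$ are irreducible.

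Suppose that $\hat G$ comes from another unitary matrix and that $\hat G\hat G^*=GG^*$. Laurent polynomials factor uniquely up to monomials, so $\hat G$ is a constant times a monomial times either $G$ or $G^*$. By invertibility, each variable occurs in $G$ and in $\hat G$ with both exponents $0$ and $1$.

In the second case, the monomial must therefore be $\prod_nx_n\prod_my_m$. Then $\hat G$ would have degree $N-1>1$ in $x$, which is impossible. In the first case, the monomial must be $1$ and the constant has modulus one. Thus $M$, and with it $W$, is determined up to an overall phase.

*For $N=2$*, write $W$ as a phase times

$$
\begin{pmatrix}w_1&w_2\\-\bar w_2&\bar w_1\end{pmatrix},\qquad |w_1|^2+|w_2|^2=1 .
$$

The coefficients of $x_1\bar x_2y_1\bar y_2$ and $x_2\bar x_1y_1\bar y_2$ in $|G|^2$ are $w_1^2$ and $-w_2^2$, each multiplied by $b_1b_2\tilde b_1\tilde b_2$. The first already fixes the eigenvalues $e^{\pm i\xi}$ of this matrix up to a common sign, through $\cos\xi=\operatorname{Re}w_1$. The coefficient of $x_1\bar x_2$ is $b_1b_2(\tilde b_1^2-\tilde b_2^2)\,w_1\bar w_2$. Provided that $\tilde b_1\ne\tilde b_2$, it fixes the relative sign of $w_1$ and $w_2$, and hence $W$ up to a phase.

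In both cases, the map from $W$ modulo phase to the coefficients is a continuous injection of a compact space. Its inverse is continuous, so a best fit to the populations converges to $W$ modulo phase as $v\to0$.

### B. Errors in the band energies

Take two bands with $r=0$. Suppose that the force and $D$ are computed from analytic estimates $\hat E_a$ with uniformly bounded derivatives and $|\hat E_a-E_a|\le\delta E$. The Hamiltonian

$$
\hat H=H+\sum_a(\hat E_a-E_a)P_a
$$

has the same projectors as $H$, and hence the same Wilson line. For small $\delta E$ it also has $r=0$, and Eq. S.11 applies to it with a uniform constant. By Duhamel's formula, the propagators of $H$ and $\hat H$ differ by at most $T\delta E$. Therefore

$$
\|U-DW\|\le Cv+T\,\delta E .
$$

Since $T\le C/v$, the choice $v\propto\sqrt{\delta E}$ gives an error $O(\sqrt{\delta E})$, which can be reduced by better calibration without changing the lattice.

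### Supporting references

[S1] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, 1976).
[S2] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975).
[S3] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); J. E. Avron, R. Seiler, and L. G. Yaffe, Commun. Math. Phys. **110**, 33 (1987).
[S4] A. Bernland, A. Luger, and M. Gustafsson, J. Phys. A **44**, 145205 (2011).
[S5] Yu. M. Bruck and L. G. Sodin, Opt. Commun. **30**, 304 (1979).
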